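# Ring or Lose: A Short Proof of the Quasi-Polynomial Translation from Alternating Parity Automata to Weak Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daviaud, Jurdziński and Lehtinen proved that an alternating parity word automaton with $n$ states and $d$ priorities has an equivalent alternating weak automaton with polynomially many states if $d=O(\log n)$, and with $n^{O(\lg(d/\lg n))}$ states if $d=\omega(\log n)$. We give a short direct proof. The weak automaton is the product of the given automaton with a finite "referee" whose only cycles are self-loops. One argument, symmetric in the two players, proves both language inclusions. It rests on two elementary lemmas, both proved here, and on positional determinacy of parity games.

## 1. Introduction

We write $\lg$ for the binary logarithm.

**Theorem.** *Let $\mathcal A$ be an alternating parity automaton on infinite words with $n$ states and priorities in $\{1,\dots,d\}$. Put $\ell=\lfloor\lg n\rfloor+1$. One can construct an equivalent alternating weak automaton with at most*
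$$4n^3\binom{d+2\ell}{2\ell}+2n$$
*states. This is polynomial in $n$ if $d=O(\log n)$, and it is $n^{O(\lg(d/\lg n))}$ if $d=\omega(\log n)$.*

### Previous results

Kupferman and Vardi gave a quadratic translation from alternating Büchi and co-Büchi automata to weak automata [3], and a translation with $n^{d+O(1)}$ states for parity automata [2]. Boker and Lehtinen [4, 5] gave the first quasi-polynomial translation, with $n^{O(\log n\cdot\log(d/\log n))}$ states.

The asymptotic bounds in the Theorem are the main result of Daviaud, Jurdziński and Lehtinen [1]. I know of no better bounds, and of no other proof of these. Algorithms for finite parity games do not by themselves give such a translation, since the acceptance game on a word is infinite. Lehtinen and Boker [5] discuss what extending the quasi-polynomial algorithms would require.

The proof in [1] has five steps.

1. Decompose every accepting run dag hierarchically into safe and transient parts, keeping track of their widths.
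2. Turn the decomposition into a lazy progress measure, following Klarlund [6], and prove such measures sound.
3. Embed the shape of the decomposition into a small universal tree, quoted from Jurdziński and Lazić [7].
4. Build an alternating Büchi automaton that guesses the progress measure.
5. Complement it, apply the construction of [3], which needs its own decomposition of run dags, and complement again.

### What is new

The contribution is a simpler construction and proof, which uses none of these five steps.

We add a referee to the acceptance game. At each moment the referee has handed a bell to one of the players, who may wait or ring. Ringing makes the referee advance, and it can advance only finitely often. The player who is left holding the bell forever loses. The proof consists of two facts.

- The winner of the original game has an infinite set of times between which no bad loop can occur (Lemma 1).
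- A small referee can be built that never traps a player who keeps ringing, unless that player has rung more than $n$ times with a bad maximal priority between consecutive rings (Lemma 2).

The winner rings at the times given by Lemma 1, and the pigeonhole principle finishes the proof. Nothing is decomposed or ranked, and there is no intermediate Büchi automaton. The only induction on priorities concerns a single finite word.

### Borrowed ideas

The chains of Section 4 are a variant of the sequences that Calude, Jain, Khoussainov, Li and Stephan [8] build by doubling. The three-part recursion is the one behind the succinct trees of [7]. Its symmetric two-parameter form, and the way we count its size, come from the algorithm of Lehtinen, Parys, Schewe and Wojtczak [9], whose analysis by dominions and attractors we do not need. Products with automata that read priorities, including recursively built ones, are familiar from separating automata for finite games [10, 11]. Extra moves for one player appear in register games [4, 5]. Lemma 1 is in the spirit of Büchi's use of Ramsey's theorem [12]. No result of these works is assumed.

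## 2. Definitions

There are two players, Even and Odd. Odd numbers are *bad for Even*, and even numbers are *bad for Odd*.

An *alternating parity automaton* $\mathcal A$ over an alphabet $\Sigma$ has a finite set $Q$ of states, an initial state $q_0$, and priorities $\pi:Q\to\{1,\dots,d\}$. For each $q\in Q$ and $a\in\Sigma$ it has a formula $\delta(q,a)$ built from states using $\vee$ and $\wedge$. Its transition graph has an edge from $q$ to every state occurring in some $\delta(q,a)$. The automaton is *weak* if the priority is constant on every cycle of this graph.

The *acceptance game* $G(\mathcal A,w)$ on $w=w_0w_1\cdots\in\Sigma^\omega$ is played in rounds $t=0,1,\dots$. In round $t$ the players descend through the formula $\delta(q_t,w_t)$, with Even choosing at $\vee$ and Odd at $\wedge$, until they reach a state $q_{t+1}$. A player loses the play $q_0q_1\cdots$ if the largest priority occurring infinitely often is bad for that player. The word is *accepted* if Even has a winning strategy.

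This is equivalent to the definition in [1], because Even can force a round to end in a set of states exactly when that set satisfies the formula. Priorities starting at $0$, as in [1], can be shifted up by $2$ without affecting the asymptotic bounds.

We use one standard theorem, which [1] also uses. It is the positional determinacy of parity games on possibly infinite graphs [13, 14], in the following form.

> In $G(\mathcal A,w)$, one of the players has a winning strategy that is *positional*: its choices in round $t$ depend only on $t$, on $q_t$, and on the current subformula.

## 3. Times without bad loops

**Lemma 1.** *Let $f$ be a positional winning strategy of a player $P$ in $G(\mathcal A,w)$. There is an infinite set $C\subseteq\mathbb N$ with the following property. If a play consistent with $f$ has $q_i=q_j$ for some $i<j$ in $C$, then $\max_{i\le t<j}\pi(q_t)$ is not bad for $P$.*

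*Proof.* For a state $q$ and times $i<j$, write $i\to_q j$ if some play consistent with $f$ has $q_i=q_j=q$ and $\max_{i\le t<j}\pi(q_t)$ bad for $P$.

There is no infinite sequence $i_1\to_q i_2\to_q\cdots$. Otherwise, follow a play witnessing the first arrow until time $i_2$, then a play witnessing the second arrow until time $i_3$, and so on. The resulting play is consistent with $f$, because $f$ is positional. Its largest priority occurring infinitely often is the maximum over one of the intervals $[i_r,i_{r+1})$, so it is bad for $P$. This is impossible, as $f$ is winning.

Given an infinite set $C$ and a state $q$, keep only those $i\in C$ that have no arrow $i\to_q j$ with $j\in C$. Infinitely many elements are kept. Indeed, if we start at any element of $C$ and follow arrows $\to_q$ inside $C$, we get stuck at an element that is at least as large, and this element is kept.

Start with $C=\mathbb N$ and apply this step once for each state $q$. The final set is infinite, and no arrow joins two of its elements. ∎

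## 4. The referee

A *$d$-referee* is a deterministic finite automaton that reads letters $(p,b)$, consisting of a priority $p\in\{1,\dots,d\}$ and a signal $b\in\{\mathsf{wait},\mathsf{ring}\}$. Each state is *owned* by one player. For each player $P$ there is an absorbing state $\mathsf{lose}_P$, owned by $P$. All other states, including the initial one, are called *live*. We require:

> **(∗)** The only cycles are self-loops, and reading $\mathsf{ring}$ in a live state always changes the state.

Consider a run on an input $(p_0,b_0)(p_1,b_1)\cdots$. Player $P$ *rings at time $t$* if $b_t=\mathsf{ring}$ and this letter is read in a state owned by $P$. A *chain against $P$* of length $r$ is a sequence of times $t_1<\dots<t_r$ at which $P$ rings, such that
$$\max\{p_t: t_i\le t<t_{i+1}\}\ \text{ is bad for }P\qquad(1\le i<r).$$

**Lemma 2.** *Let $d\ge0$, let $k=(k_{\rm Even},k_{\rm Odd})$ be a pair of non-negative integers, and put $m=k_{\rm Even}+k_{\rm Odd}$. There is a $d$-referee $R(d,k)$ with at most $2^m\binom{d+m}{m}$ live states such that, for each player $P$, every run from the initial state to $\mathsf{lose}_P$ contains a chain against $P$ of length $2^{k_P}$.*

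*Proof.* We use induction on $d+m$. If $d=0$, there are no letters, and one live state with either owner suffices. So let $d\ge1$, and let $X$ be the player for whom $d$ is bad.

If $k_X=0$, take one live state, owned by $X$, that loops on $\mathsf{wait}$ and goes to $\mathsf{lose}_X$ on $\mathsf{ring}$. That ring is a chain of length $1$. The other absorbing state is unreachable.

If $k_X>0$, let $k'$ be $k$ with $k_X$ decreased by one. Connect three referees in series:
$$\underbrace{R(d,k')}_{R_1}\ \xrightarrow{\ X\text{ would lose}\ }\ \underbrace{R(d-1,k)}_{R_2}\ \xrightarrow{\ \text{priority }d\ }\ \underbrace{R(d,k')}_{R_3}.$$
Precisely, the three parts have disjoint sets of live states and share the two absorbing states. The initial state is that of $R_1$. We make two changes.

- Transitions from live states of $R_1$ to $\mathsf{lose}_X$ are redirected to the initial state of $R_2$.
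- From every live state of $R_2$, both letters of priority $d$ lead to the initial state of $R_3$.

The new transitions lead to later parts, so (∗) holds. By Pascal's rule, the number of live states is at most
$$2\cdot2^{m-1}\binom{d+m-1}{m-1}+2^m\binom{d+m-1}{m}=2^m\binom{d+m}{m}.$$

Suppose a run enters $\mathsf{lose}_P$ from the part $R_i$. It entered $R_i$ at its initial state, so the induction hypothesis applies to the run from that point on. If $P\ne X$ or $i=2$, this gives a chain of the required length $2^{k_P}$.

Since $R_1$ no longer has transitions to $\mathsf{lose}_X$, the remaining case is $P=X$ and $i=3$. Then the run has passed through all three parts. Its passages through $R_1$ and through $R_3$ each contain a chain against $X$ of length $2^{k_X-1}$. Between these two chains the run left $R_2$ by reading $d$, which is the largest priority and is bad for $X$. So the two chains together form a chain of length $2^{k_X}$. ∎

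## 5. Proof of the Theorem

Note that $n<2^\ell\le2n$. Take the referee $R(d,(\ell,\ell))$. Let $S$ be its set of states and $s_0$ its initial state, and write its transitions as $s\cdot(p,b)$.

**Construction.** The automaton $\mathcal W$ has states $Q\times S$ and initial state $(q_0,s_0)$. Fix a state $(q,s)$ and a letter $a$. For a signal $b$, let $\varphi_b$ be the formula $\delta(q,a)$ with each state $q'$ replaced by $\bigl(q',\,s\cdot(\pi(q),b)\bigr)$.

- If Even owns $s$, then $(q,s)$ has priority $1$, and its formula on $a$ is $\varphi_{\mathsf{wait}}\vee\varphi_{\mathsf{ring}}$.
- If Odd owns $s$, then $(q,s)$ has priority $2$, and its formula on $a$ is $\varphi_{\mathsf{wait}}\wedge\varphi_{\mathsf{ring}}$.

So in each round the owner of the referee's state chooses a signal, the referee reads the current priority and this signal, and the players play one round of $G(\mathcal A,w)$.

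By (∗), the referee's state is constant on every cycle of $\mathcal W$. Hence $\mathcal W$ is weak. Also by (∗), in every play the referee eventually stays in one state. By the choice of priorities, *the owner of that state loses the play*.

**Equivalence.** Fix a word $w$. Let $P$ be the player who has a positional winning strategy $f$ in $G(\mathcal A,w)$. It suffices to show that $P$ also wins $G(\mathcal W,w)$.

Take $C$ from Lemma 1. Player $P$ follows $f$ in the first component and, whenever $P$ chooses the signal, rings exactly if the current time is in $C$.

Suppose that $P$ loses a play in this way. Then the referee eventually stays in a state owned by $P$. As $C$ is infinite, $P$ rings there infinitely often. By (∗) this state is not live, so it is $\mathsf{lose}_P$.

Lemma 2 now gives a chain against $P$ of length $2^\ell>n$, and all its times lie in $C$. By the pigeonhole principle, two of these times $i<j$ have $q_i=q_j$. The interval $[i,j)$ is a union of intervals between consecutive times of the chain, so $\max_{i\le t<j}\pi(q_t)$ is bad for $P$. This contradicts Lemma 1.

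**Size.** By Lemma 2 with $m=2\ell$, the number of states of $\mathcal W$ is at most
$$n\left(2^{2\ell}\binom{d+2\ell}{2\ell}+2\right)\le 4n^3\binom{d+2\ell}{2\ell}+2n.$$

If $d\le c\lg n$, the binomial coefficient is at most $2^{d+2\ell}\le4n^{c+2}$, so $\mathcal W$ has $O(n^{c+5})$ states.

If $d=\omega(\log n)$, then $d\ge2\ell$ for large $n$. From $\binom xy\le(ex/y)^y$ and $\lg n<\ell\le\lg n+1$ we get
$$\binom{d+2\ell}{2\ell}\le\left(\frac{ed}{\ell}\right)^{2\ell}\le\left(\frac{ed}{\lg n}\right)^{2\lg n+2}=n^{O(\lg(d/\lg n))}.$$
This proves the Theorem. ∎

## 6. Two remarks on the finer bounds of [1]

Neither remark is needed for the Theorem.

**The exponent.** Priorities can always be renumbered, keeping their order and parity, so that $d\le2n$. The last estimate then gives $n^{2\lg(d/\lg n)+O(1)}$ states. This is also the bound that [1] obtains by applying the quadratic translation to its Büchi automaton, so the leading constant in the exponent is preserved. The construction is efficient as well: each formula of $\mathcal W$ consists of two renamed copies of a formula of $\mathcal A$.

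**The Büchi bound.** For $d=\omega(\log n)$, the intermediate alternating Büchi automaton of [1] has $n^{\lg(d/\lg n)+O(1)}$ states. A one-sided referee gives this bound too.

Let Even own all states, and keep only the parameter $k=k_{\rm Even}$ and the absorbing state $\mathsf{lose}_{\rm Even}$. Define $R'(d,k)$ as in Lemma 2 when $d=0$ or $d$ is odd. For even $d\ge2$, take $R'(d-1,k)$ and let priority $d$ reset every live state to the initial state. Condition (∗) is dropped. The same induction proves three facts.

1. There are at most $2^k\binom{\lceil d/2\rceil+k}{k}$ live states. Even priorities add no states.
2. A run from the initial state to $\mathsf{lose}_{\rm Even}$ contains a chain against Even of length $2^k$. For even $d$, consider the run after its last reset.
3. An input with infinitely many rings, whose largest priority occurring infinitely often is odd, leads from every state to $\mathsf{lose}_{\rm Even}$. For even $d$, the resets eventually stop. For odd $d$ and $k=0$, one ring suffices. For odd $d$ and $k>0$, the run cannot stay forever in the live states of any of the three parts.

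Form the product of Section 5 with $R'(d,\ell)$, recording also the last signal. Call a state accepting if the referee is live and the last signal was $\mathsf{ring}$.

If Even wins $G(\mathcal A,w)$, she rings at the times in $C$. By fact 2 and the pigeonhole argument above, the referee stays live, so she visits accepting states infinitely often. If Odd wins $G(\mathcal A,w)$, then by fact 3 his strategy also wins in the product. By fact 1, this Büchi automaton has $O\bigl(n^2\binom{\lceil d/2\rceil+\ell}{\ell}\bigr)$ states, which is within the stated bound.
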